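\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\HypDet}{HypDet}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introMain}{Theorem~\ref{thm:main}}
\newtheorem*{introThree}{Theorem~\ref{thm:F3}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Symmetric principal minors via a degree count]
{Hyperdeterminantal equations for symmetric principal minors via a degree count}
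\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al Ahmadieh and Vinzant, extending a theorem of Oeding, described the vectors of
principal minors of symmetric matrices over any unique factorization domain other
than $\F_3$ in terms of the orbit of Cayley's hyperdeterminant. We give a short,
self-contained proof of their theorem, based on a $3\times 3$ Schur complement and
a comparison of degrees. We also show that the description is false over $\F_3$,
which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

An $n\times n$ matrix $A$ over a commutative ring $R$ has a principal minor $A_S$
for each set of indices $S\subseteq[n]$, with the convention $A_\emptyset=1$. We
are interested in the vectors $\ba=(a_S)_{S\subseteq[n]}$ that arise in this way
from symmetric matrices, that is, in the image of the {\bf principal minor map}
\[
\Sym_n(R)\to R^{2^n},\qquad A\mapsto (A_S)_{S\subseteq[n]}.
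\]

Holtz and Sturmfels \cite{HS07} observed that Cayley's hyperdeterminant
\begin{equation}\label{eq:HypDet}
\HypDet(\ba)=(a_1a_{23}+a_2a_{13}-a_3a_{12}-a_\emptyset a_{123})^2
-4(a_1a_2-a_\emptyset a_{12})(a_{13}a_{23}-a_3a_{123})
\end{equation}
vanishes on this image, as does its orbit under a natural action of
$\SL_2^n\rtimes S_n$. Oeding \cite{Oed11} proved by representation theory that over
$\C$ these equations are also sufficient. Al Ahmadieh and Vinzant
\cite[Theorem~5.1]{AV21} found a more elementary argument and obtained the
following general statement, which we reprove here.

\begin{introMain}
Let $R$ be an integral domain with $|R|\neq3$, and let $\ba\in R^{2^n}$ have
$a_\emptyset=1$. Then $\ba$ is the vector of principal minors of a matrix in
$\Sym_n(R)$ if and only if
\begin{itemize}
\item[(i)] $a_ia_j-a_{ij}$ is a square in $R$ for all distinct $i,j\in[n]$, and
\item[(ii)] $\HypDet(\gamma\cdot\ba)=0$ for all $\gamma\in\SL_2(R)^n\rtimes S_n$.
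\end{itemize}
\end{introMain}

Condition (ii) is empty when $n\le2$. The theorem is stated in \cite{AV21} for
unique factorization domains. The extension to all domains costs nothing, since
both proofs pass through an algebraically closed field.

The proof in \cite{AV21} is the simplest earlier one that we know of. It encodes
$\ba$ as a polynomial $f$ and seeks a representation of $f$ in the form
\[
f_A=\det(\diag(x_1,\dots,x_n)+A).
\]
A characterization of multiquadratic squares shows that the Rayleigh differences of
$f$ have polynomial square roots. Following Kummer, Plaumann and Vinzant
\cite{KPV15}, these roots are arranged in a matrix of rank one modulo $f$. The
minors of that matrix are divisible by powers of $f$, and $A$ is read off from its
adjugate.

We use none of these steps. Instead we write down $A$ from the prescribed minors of
size at most three and show that the other minors are forced. The reason is the
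identity
\[
H_{ijk}(f_A+c)=c\,(c\,d^2+4\,m_{ij}m_{ik}m_{jk})
\]
of Lemma~\ref{lem:identity}. Here $H_{ijk}$ is the hyperdeterminant with respect to
$x_i,x_j,x_k$, the error term $c$ is free of these variables, and $d$ and the
$m_{pq}$ are minors of $\diag(x_1,\dots,x_n)+A$. With $c=0$ it shows that the
equations are necessary. It also shows that they are sufficient: after a change of
coordinates, a first error $c\ne0$ would make the two terms in the parentheses
cancel, and their degrees do not allow this.

Several supporting ideas come from earlier work. Holtz and Sturmfels prove
necessity by Schur complements, and they build a matrix from its first row as we do
\cite[Theorems~2 and~6]{HS07}. To verify the larger minors they assume strict
Hadamard--Fischer inequalities and further equations of higher degree. The plan of
excluding a vector that differs from a vector of principal minors only in its last
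coordinate is central to \cite{Oed11}. From \cite{AV21} we take the language of
polynomials, the reduction to irreducible factors, the interpolation in
Lemma~\ref{lem:orbit}, and the descent from an algebraic closure. Shifting the
diagonal of a matrix and inverting, in order to remove zero entries, is a device
used for example in \cite[Section~3]{CGGR24} and \cite{ACG26}. We prove all of
these steps in the form needed. What is new is the use of the error term in
Lemma~\ref{lem:identity} and the degree count in Lemma~\ref{lem:rigid}.

Al Ahmadieh and Vinzant ask whether the hypothesis $|R|\neq3$ can be dropped
\cite[Question~5.6]{AV21}. An explicit example, which plays no part in the proof of
Theorem~\ref{thm:main}, shows that it cannot.

\begin{introThree}
For each $n\geq5$, some $\ba\in\F_3^{2^n}$ with $a_\emptyset=1$ satisfies {\rm(i)}
and {\rm(ii)} over $\F_3$ but is not the vector of principal minors of a symmetric
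matrix over any extension field of $\F_3$.
\end{introThree}

Section~\ref{sec:background} fixes notation and recalls the basic properties of the
hyperdeterminant. The main argument occupies Section~\ref{sec:detrep}, and
Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:image}.
Section~\ref{sec:F3} contains the example over $\F_3$.

\section{Background and notation}\label{sec:background}

From now on $R$ is an integral domain. We write $\alpha_{ij}$ for the entries of
$A$, and $M[I,J]$ for the submatrix of a matrix $M$ with rows $I$ and columns $J$.
Put $M[I]=M[I,I]$, $X=\diag(x_1,\dots,x_n)$, $\x^S=\prod_{i\in S}x_i$ and
$\partial_i=\partial/\partial x_i$. A polynomial is \emph{multiaffine} if its degree
in each variable is at most one. We identify $\ba\in R^{2^n}$ with a multiaffine
polynomial $f$, and with a multilinear form $F$ in the column vectors
$u_i=(x_i,y_i)$, by
\[
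f=f_\ba=\sum_{S\subseteq[n]}a_S\,\x^{[n]\setminus S},\qquad
F(u_1,\dots,u_n)=\sum_{S\subseteq[n]}a_S\,\x^{[n]\setminus S}\y^S .
\]
We call $f$ \emph{monic} if $a_\emptyset=1$. The vector $\ba$ lists the principal
minors of $A$ exactly when $f$ equals $f_A=\det(X+A)$. For $i\ne j$, the
\emph{Rayleigh difference} of $f$ is
$\Delta_{ij}(f)=\partial_if\,\partial_jf-f\,\partial_i\partial_jf$.

The group $S_n$ permutes the vectors $u_i$, and
$\gamma=(\gamma_1,\dots,\gamma_n)\in\SL_2(R)^n$ acts by
$\gamma\cdot F=F(\gamma_1u_1,\dots,\gamma_nu_n)$. Two instances are the translation
$f\mapsto f(\x+\mathbf t)$ and the inversion
$f\mapsto x_1\cdots x_n\,f(-1/x_1,\dots,-1/x_n)$.

Suppose first that $n=3$. Then $F=u_1^\top N(u_3)\,u_2$, where
\begin{equation}\label{eq:N}
N(u_3)=\begin{pmatrix}
a_\emptyset x_3+a_3y_3 & a_2x_3+a_{23}y_3\\
a_1x_3+a_{13}y_3 & a_{12}x_3+a_{123}y_3
\end{pmatrix},
\end{equation}
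and \eqref{eq:HypDet} is the discriminant of the binary quadratic form $\det N$.
The matrices $\gamma_1,\gamma_2$ do not change $\det N$, and $\gamma_3$ does not
change its discriminant. Hence $\HypDet$ is invariant under $\SL_2(R)^3$. If $f$ is
monic, the translation $x_i\mapsto x_i-a_i$ turns it into
\[
x_1x_2x_3-\delta_{23}x_1-\delta_{13}x_2-\delta_{12}x_3+\tau,
\quad\text{where}\quad \delta_{ij}=a_ia_j-a_{ij},\quad \tau=f(-a_1,-a_2,-a_3).
\]
So $f$ is determined by the $a_i$, the $\delta_{ij}$ and $\tau$, and
\begin{equation}\label{eq:normal}
\HypDet(\ba)=\tau^2-4\,\delta_{12}\delta_{13}\delta_{23}.
\end{equation}
Since $\HypDet$ is homogeneous, this also shows that it is invariant under $S_3$.
When $f=f_A$ with $A\in\Sym_3(R)$, we have
\begin{equation}\label{eq:three}
a_i=\alpha_{ii},\qquad \delta_{ij}=\alpha_{ij}^2,\qquad
\tau=2\,\alpha_{12}\alpha_{13}\alpha_{23}.
\end{equation}

Now let $n$ be arbitrary, and keep the notation $\delta_{ij}=a_ia_j-a_{ij}$. For a
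three-element set $T\subseteq[n]$, regard $F$ as a trilinear form in
$(u_i)_{i\in T}$ whose coefficients are polynomials in the other variables, and let
$H_T(F)$ be its hyperdeterminant. This is homogeneous of degree four in each $u_l$
with $l\notin T$, and the invariance above gives
\begin{equation}\label{eq:covariant}
H_T(\gamma\cdot F)\bigl((u_l)_{l\notin T}\bigr)
=H_T(F)\bigl((\gamma_lu_l)_{l\notin T}\bigr)
\qquad\text{for }\gamma\in\SL_2(R)^n.
\end{equation}
Setting every $y_l=1$ gives a polynomial $H_T(f)$, which is zero exactly when
$H_T(F)$ is. We say that a multiaffine polynomial $f$ is a \emph{Cayley polynomial}
if $H_T(f)$ is the zero polynomial for every $T$.

\begin{lem}\label{lem:closure}
If $f=f_\ba$ is a nonzero Cayley polynomial, then so are
\begin{itemize}
\item[(a)] its images under $\SL_2(R)^n\rtimes S_n$ and its nonzero scalar
multiples,
\item[(b)] $g$ and $h$, whenever $f=gh$ with $g,h$ in disjoint sets of variables,
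and
\item[(c)] $f^W=\sum_{S\subseteq W}a_S\,\x^{W\setminus S}$ for every
$W\subseteq[n]$, when $f$ is monic.
\end{itemize}
\end{lem}

\begin{proof}
Permutations permute the $H_T$, so (a) follows from \eqref{eq:covariant} and
homogeneity. For (b), if $T$ indexes three variables of $g$, then
$H_T(gh)=h^4H_T(g)$. For (c), substitute $u_l=(1,0)$ for all $l\notin W$ in the
equations $H_T(F)=0$ with $T\subseteq W$.
\end{proof}

\section{Hyperdeterminants to determinantal representations}\label{sec:detrep}

The goal of this section is the following statement.

\begin{thm}\label{thm:closed}
Let $K$ be an algebraically closed field of any characteristic. A monic multiaffine
polynomial $f\in K[x_1,\dots,x_n]$ equals $f_A$ for some $A\in\Sym_n(K)$ if and
only if it is a Cayley polynomial.
\end{thm}

Both directions come from one computation. Let $A\in\Sym_n(K)$ and $M=X+A$. Fix a
three-element set $T=\{i,j,k\}$ with complement $U=[n]\setminus T$. For distinct
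$p,q\in T$ put
\[
d=\det M[U],\qquad m_{pq}=\det M[\,p\cup U,\;q\cup U\,],
\]
where row $p$ and column $q$ are listed first. These polynomials lie in
$K[x_l:l\in U]$, and $d$ is nonzero because it is monic.

\begin{lem}\label{lem:identity}
For every multiaffine $c\in K[x_l:l\in U]$,
\[
H_T(f_A+c)=c\,(c\,d^2+4\,m_{ij}m_{ik}m_{jk}).
\]
\end{lem}

\begin{proof}
The Schur complement $M[T]-M[T,U]\,M[U]^{-1}M[U,T]$ equals $\diag(x_i,x_j,x_k)+B$
for a symmetric $3\times3$ matrix $B=(\beta_{pq})$ over the field $K(x_l:l\in U)$.
Schur's determinant formula gives $f_A=d\,f_B$ and $m_{pq}=d\,\beta_{pq}$. Write
$\beta=\beta_{ij}\beta_{ik}\beta_{jk}$. Adding $c/d$ to $f_B$ adds $c/d$ to $\tau$
and leaves each $\delta_{pq}$ unchanged. By \eqref{eq:normal} and \eqref{eq:three},
\[
H_T(f_A+c)=d^4H_T(f_B+c/d)=d^4\bigl((2\beta+c/d)^2-4\beta^2\bigr)
=c\,(c\,d^2+4\,d^3\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed} $(\Rightarrow)$]
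Take $c=0$ in Lemma~\ref{lem:identity}.
\end{proof}

The converse rests on a degree count.

\begin{lem}\label{lem:rigid}
Let $n\geq4$, and let $A\in\Sym_n(K)$ have $\alpha_{1j}\neq0$ for all $j>1$. If
$c\in K[x_1]$ and $f_A+c$ is a Cayley polynomial, then $c=0$.
\end{lem}

\begin{proof}
Suppose that $c\neq0$. Lemma~\ref{lem:identity} with $T=\{2,3,4\}$ gives
\begin{equation}\label{eq:clash}
c\,d^2=-4\,m_{23}m_{24}m_{34}.
\end{equation}
The left side is nonzero, so $4\neq0$ in $K$. Now substitute $x_1=-\alpha_{11}$ and
$x_5=\dots=x_n=z$. Then $c$ becomes a constant, and $d$ and $m_{pq}$ become
polynomials in $z$ of degree at most $n-4$. Their coefficients of $z^{n-4}$ are
found by deleting rows and columns $5,\dots,n$. For $d$ this coefficient is $0$,
and for $m_{pq}$ it is
\[
\det\begin{pmatrix}\alpha_{pq}&\alpha_{1p}\\ \alpha_{1q}&0\end{pmatrix}
=-\alpha_{1p}\alpha_{1q}\neq0 .
\]
So the right side of \eqref{eq:clash} becomes a nonzero polynomial of degree
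$3(n-4)$, while the left side becomes zero or has degree less than $2(n-4)$. This
is a contradiction.
\end{proof}

\begin{prop}\label{prop:star}
Let $f=f_\ba$ be a monic Cayley polynomial over $K$ with $\delta_{1j}\neq0$ for all
$j>1$. Then $f=f_A$ for some $A\in\Sym_n(K)$.
\end{prop}

\begin{proof}
Put $\alpha_{ii}=a_i$, and for $j>1$ let $\alpha_{1j}$ be a square root of
$\delta_{1j}$. For $1<j<k$, Lemma~\ref{lem:closure}(c) and \eqref{eq:normal} show
that the number $\tau$ attached to $f^{\{1,j,k\}}$ satisfies
$\tau^2=4\alpha_{1j}^2\alpha_{1k}^2\delta_{jk}$. We may therefore choose a square
root $\alpha_{jk}$ of $\delta_{jk}$ with $\tau=2\alpha_{1j}\alpha_{1k}\alpha_{jk}$.
This defines a symmetric matrix $A$.

We show by induction on $|W|$ that $f^W=f_{A[W]}$ whenever $1\in W\subseteq[n]$.
For $|W|\le3$ this holds by construction and \eqref{eq:three}. Let $|W|\geq4$ and
$c=f^W-f_{A[W]}$. For each $l\in W\setminus\{1\}$,
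\[
\partial_l\,c=f^{W\setminus\{l\}}-f_{A[W\setminus\{l\}]}=0 .
\]
As $c$ is multiaffine, it lies in $K[x_1]$. Since $f^W$ is a Cayley polynomial,
Lemma~\ref{lem:rigid} applied to $A[W]$ gives $c=0$. The case $W=[n]$ is the
proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed} $(\Leftarrow)$]
Since $f$ has degree one in each variable, its irreducible factors are multiaffine
in disjoint sets of variables. They can be scaled to be monic, and they are Cayley
polynomials by Lemma~\ref{lem:closure}(b). Matrices for the factors combine to a
block diagonal matrix for $f$, so we may assume that $f$ is irreducible.

Then $\Delta_{1j}(f)\neq0$ for all $j>1$. Otherwise $f$ would divide $\partial_1f$
or $\partial_jf$, and these are nonzero of smaller degree. As $K$ is infinite, there
is a point $\mathbf t\in K^n$ at which $f$ and all the $\Delta_{1j}(f)$ are nonzero.
Translation preserves monic Cayley polynomials, and
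$f_A(\x+\mathbf t)=f_{A+\diag(\mathbf t)}(\x)$, so we may assume that $\mathbf t=0$.
By Lemma~\ref{lem:closure}(a),
\[
f_{\mathbf b}=\frac{x_1\cdots x_n}{f(0)}\,f(-1/x_1,\dots,-1/x_n)
\]
is a monic Cayley polynomial. It has $b_i=-\partial_if(0)/f(0)$ and
$b_{ij}=\partial_i\partial_jf(0)/f(0)$, so
\[
b_1b_j-b_{1j}=\Delta_{1j}(f)(0)/f(0)^2\neq0\qquad\text{for all }j>1.
\]
Proposition~\ref{prop:star} gives $f_{\mathbf b}=\det(X+B)$ with $B$ symmetric.
Undoing the inversion, we get $f=f(0)\det(I-XB)$. Comparing coefficients of
$x_1\cdots x_n$ gives $1=f(0)\det(-B)$. Thus $B$ is invertible and
\[
f=\det\bigl((I-XB)(-B)^{-1}\bigr)=\det(X-B^{-1}).\qedhere
\]
\end{proof}

\begin{example}
Let $A\in\Sym_4(\C)$ have diagonal entries $2$ and all other entries $1$. The
polynomial $f_A-1$ encodes the vector of \cite[Example~4]{HS07}, which satisfies
the eight hyperdeterminantal equations attached to the facets of the $4$-cube. For
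$T=\{2,3,4\}$ we have $d=x_1+2$ and $m_{pq}=x_1+1$, so
\[
H_T(f_A-1)=(x_1+2)^2-4(x_1+1)^3=-4x_1^3-11x_1^2-8x_1 .
\]
The facet equations test only the coefficients of $x_1^4$ and $1$. The substitution
$x_1=-2$ of Lemma~\ref{lem:rigid} gives the value $4$ and so detects the wrong
determinant.
\end{example}

\section{The image of the principal minor map}\label{sec:image}

It remains to compare condition (ii) with the Cayley property, and to return from
an algebraically closed field to $R$.

\begin{lem}\label{lem:orbit}
If $f_\ba$ is a Cayley polynomial, then $\HypDet(\gamma\cdot\ba)=0$ for all
$\gamma\in\SL_2(R)^n\rtimes S_n$. The converse holds when $|R|\neq3$.
\end{lem}

\begin{proof}
The element $\HypDet(\ba)$ is the value of $H_{\{1,2,3\}}(F)$ at
$u_4=\dots=u_n=(1,0)$. By \eqref{eq:covariant}, the equations
$\HypDet(\gamma\cdot\ba)=0$ therefore say exactly that
\begin{equation}\label{eq:points}
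\text{each $H_T(F)$ vanishes when all $u_l$ are first columns of matrices in
$\SL_2(R)$.}
\end{equation}
This proves the first claim. The possible first columns include the $|R|+1$
pairwise non-proportional vectors $(1,0)$ and $(r,1)$, $r\in R$. A binary form of
degree $e$ over a domain is zero if it vanishes at $e+1$ such vectors. When
$|R|\geq4$, we apply this with $e=4$ to one $u_l$ at a time and obtain $H_T(F)=0$.
When $|R|=2$, formula \eqref{eq:HypDet} shows that $H_T(F)$ is the square of a form
of degree two in each $u_l$, and we apply the same argument to that form.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be an integral domain with $|R|\neq3$, and let $\ba\in R^{2^n}$ have
$a_\emptyset=1$. Then $\ba$ is the vector of principal minors of a matrix in
$\Sym_n(R)$ if and only if
\begin{itemize}
\item[(i)] $a_ia_j-a_{ij}$ is a square in $R$ for all distinct $i,j\in[n]$, and
\item[(ii)] $\HypDet(\gamma\cdot\ba)=0$ for all $\gamma\in\SL_2(R)^n\rtimes S_n$.
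\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:orbit}, condition (ii) says that $f_\ba$ is a Cayley polynomial.
Let $K$ be an algebraic closure of the fraction field of $R$.

($\Rightarrow$) If $f_\ba=f_A$ with $A\in\Sym_n(R)$, then
$a_ia_j-a_{ij}=\alpha_{ij}^2$, and $f_\ba$ is a Cayley polynomial by
Theorem~\ref{thm:closed}.

($\Leftarrow$) Theorem~\ref{thm:closed} gives $A\in\Sym_n(K)$ with $f_\ba=f_A$. Its
diagonal entries are the $a_i\in R$. For $i\neq j$, condition (i) gives
$\alpha_{ij}^2=r^2$ with $r\in R$, whence $\alpha_{ij}=\pm r\in R$.
\end{proof}

\begin{remark}\label{rem:count}
As in \cite[Remark~5.2]{AV21}, the proof uses only $\binom n35^{n-3}$ of the
equations in (ii), and $\binom n33^{n-3}$ suffice in characteristic two. Over $\C$
condition (i) is automatic, which gives Oeding's theorem. Over $\R$ it reads
$a_ia_j\geq a_{ij}$.
\end{remark}

The hypothesis $|R|\neq3$ enters only through Lemma~\ref{lem:orbit}. Over any
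domain, then, a vector with $a_\emptyset=1$ is in the image exactly when (i) holds
and $f_\ba$ is a Cayley polynomial. The criterion of \cite[Theorem~3.5]{AV21}, on
which the earlier proof was built, now follows as a consequence.

\begin{cor}\label{cor:Rayleigh}
Let $R$ be any integral domain. A monic multiaffine polynomial $f$ over $R$ equals
$f_A$ for some $A\in\Sym_n(R)$ if and only if $\Delta_{ij}(f)$ is a square in
$R[x_1,\dots,x_n]$ for all $i\neq j$.
\end{cor}

\begin{proof}
($\Rightarrow$) Take the Schur complement as in Lemma~\ref{lem:identity}, but with
$U=[n]\setminus\{i,j\}$. Then
$\Delta_{ij}(f_A)=d^2\Delta_{ij}(f_B)=d^2\beta_{ij}^2=m_{ij}^2$.

($\Leftarrow$) A square root of $\Delta_{ij}(f)$ is multiaffine and free of
$x_i,x_j$. Hence the coefficient of $\prod_{l\neq i,j}x_l^2$ in $\Delta_{ij}(f)$,
which is $\delta_{ij}$, is a square in $R$. For $k\ne i,j$, form the matrix
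\eqref{eq:N} with $i,j,k$ in place of $1,2,3$ and set all $y_l=1$. Then
$\Delta_{ij}(f)=-\det N$. So $H_{\{i,j,k\}}(f)$ is the discriminant in $x_k$ of a
square, and is zero.
\end{proof}

\section{A counterexample over the field with three elements}\label{sec:F3}

Over $\F_3$ the nonzero quartic form $x^3y-xy^3$ vanishes at every point, so the
interpolation in Lemma~\ref{lem:orbit} breaks down. We exhibit a polynomial for
which every $H_T$ is a product of such forms. Its symmetries were suggested by the
five-qubit code \cite{LMPZ96} and by the relation between
$2\times2\times2\times2$ tensors and genus one curves \cite{BH16}. Neither is
needed for the verification.

\begin{thm}\label{thm:F3}
For each $n\geq5$, some $\ba\in\F_3^{2^n}$ with $a_\emptyset=1$ satisfies {\rm(i)}
and {\rm(ii)} over $\F_3$ but is not the vector of principal minors of a symmetric
matrix over any extension field of $\F_3$.
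\end{thm}

\begin{proof}
First let $n=5$. Reading subscripts modulo $5$, put
\[
g=\sum_{1\le i<j<k\le5}x_ix_jx_k+\sum_{i=1}^5(x_ix_{i+1}-x_ix_{i+2}+x_i)
\ \in\ \F_3[x_1,\dots,x_5].
\]
Let $w(x)=x^3-x$, an additive polynomial. We claim that
\begin{equation}\label{eq:ww}
H_T(g)=w(x_l)\,w(x_m)\qquad\text{whenever }[5]\setminus T=\{l,m\}.
\end{equation}
The substitution $x_i\mapsto x_{i+1}$ fixes $g$, and $x_i\mapsto-x_{2i}$ sends $g$
to $-g$. The maps $i\mapsto i+1$ and $i\mapsto2i$ generate a group that is
transitive on pairs in $\Z/5\Z$. The signs are harmless, since $w$ is odd and
\eqref{eq:HypDet} is unchanged by $a_S\mapsto\pm(-1)^{|S|}a_S$. So it is enough to
treat $T=\{1,2,3\}$. With $s=x_4$ and $t=x_5$,
\begin{align*}
g={}&x_1x_2x_3+(s+t+1)(x_1x_2+x_2x_3)+(s+t-1)\,x_1x_3\\
&+(st-s+t+1)\,x_1+(st-s-t+1)\,x_2+(st+s-t+1)\,x_3+(st+s+t).
\end{align*}
This is monic in $x_1,x_2,x_3$, and the quantities in \eqref{eq:normal} are
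\[
\delta_{12}=(s-t+1)^2,\quad \delta_{13}=(s-t)^2,\quad
\delta_{23}=(s-t-1)^2,\quad \tau=-w(s+t).
\]
Since $4=1$ in $\F_3$, we get
\[
H_T(g)=w(s+t)^2-w(s-t)^2=\bigl(w(s)+w(t)\bigr)^2-\bigl(w(s)-w(t)\bigr)^2=w(s)\,w(t),
\]
which proves \eqref{eq:ww}. In particular $g$ is not a Cayley polynomial. However,
the homogeneous form of \eqref{eq:ww} is
$(x_l^3y_l-x_ly_l^3)(x_m^3y_m-x_my_m^3)$, which vanishes for all
$u_l,u_m\in\F_3^2$. By \eqref{eq:points}, $g$ satisfies (ii).

Both properties pass to the polynomial
$f_\ba=x_4x_5\,g(x_1,x_2,x_3,-1/x_4,-1/x_5)$, which lies in the
$\SL_2(\F_3)^5$-orbit of $g$. Its terms of degree at least three are
\begin{multline*}
x_1x_2x_3x_4x_5+(x_1x_2-x_1x_3+x_2x_3)\,x_4x_5\\
+(x_1+x_2+x_3)\,x_4x_5-(x_1x_2+x_1x_3+x_2x_3)(x_4+x_5).
\end{multline*}
Thus $a_\emptyset=1$ and $(a_1,\dots,a_5)=(1,-1,1,0,0)$. The difference
$a_ia_j-a_{ij}$ is $0$ for the pairs $\{1,3\}$ and $\{4,5\}$ and is $1$ for all
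other pairs, so (i) holds. As $f_\ba$ is not a Cayley polynomial,
Theorem~\ref{thm:closed} shows that it is not of the form $f_A$ with $A$ symmetric
over any extension field.

For $n>5$, take $f_\ba\cdot x_6\cdots x_n$. The new differences $a_ia_j-a_{ij}$ are
zero. For $T\subseteq[5]$, the form $H_T$ is multiplied by $(x_6\cdots x_n)^4$. If
$T$ contains an index $k>5$, then $\det N(u_k)$ is a multiple of $x_k^2$, so
$H_T=0$. Hence (i) and (ii) still hold, and the Cayley property still fails.
\end{proof}

\end{document}
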